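# Two-User Erasure Interference Channels with Delayed CSIT of the Direct Links

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider the two-user erasure interference channel in which every link is on with probability $p$ and each transmitter learns some of the links with delay. Vahid and Calderbank stated that three such local views give no gain over having no channel knowledge, and left a fourth view open. We show that the no-gain statement is false for every $0<p<1$. We determine the capacity region of the open view for $p\le 1/2$, and those of all sixteen symmetric views for $p\le0.4815$. When each transmitter knows only its own direct link, we also determine the region for $p\ge2/3$. In the remaining symmetric cases our bounds are within $0.01$ bit per user. Finally, for every $p$ and every view, symmetric or not, we decide whether the view gives no gain, a partial gain, or the full gain of global delayed knowledge.

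## I. Introduction

The erasure interference channel (IC) is a basic model of two packet links that share a fading medium. At time $t$, receiver $i$ observes
$$Y_i[t]=G_{ii}[t]X_i[t]\oplus G_{\bar ii}[t]X_{\bar i}[t],\qquad i=1,2,\quad \bar i=3-i,$$
where all quantities are binary. Vahid, Maddah-Ali and Avestimehr [1] found its capacity region with global delayed channel state information at the transmitters (CSIT).

Vahid and Calderbank [2] asked which parts of this information matter, and compared nine views V.0–V.8. By their Theorem 2, knowing both outgoing links is as good as knowing everything. Their Theorem 1 states that Views V.1, V.3 and V.4, which include the direct link but not the outgoing cross link, are no better than no CSIT. They left View V.7, in which only the outgoing cross link is unknown, as an open problem.

We show that Theorem 1 of [2] is incorrect, and we replace it with capacity results that also cover V.7. In our strategy, a transmitter decides whether a bit is private or common after sending it. Bits that reached the intended receiver may remain private, and some of these were never seen by the other receiver. The transmitter gains from them without knowing which they are. The matching outer-bounds hold for arbitrary codes. They follow from the convexity of message equivocation in the erasure probabilities.

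The closest related work concerns erasure broadcast channels, where delayed state from one receiver helps [3] and can match global feedback [4]. Repeating a bit according to one receiver's feedback, so as to limit interference at the other, is an idea from that literature. We also use Han–Kobayashi splitting [5], which was combined with time sharing for this channel in [6], block-Markov description of past signals as in [7], and backward decoding [8]. Lemma 2 below is a form of the entropy leakage lemmas of [1], [6]. Lemma 1 is a standard property of multilinear extensions [9].

Sections II and III give the model and the results, and Sections IV–VI and the appendices give the proofs. Section VII locates the error in [2], and Section VIII lists what remains open.

## II. Problem Setting

The gain from ${\sf Tx}_i$ to ${\sf Rx}_j$ is $G_{ij}[t]$. The gains are Bernoulli$(p)$, independent across links and time, with $0<p<1$ and $q=1-p$. Both receivers know all gains $G^n$.

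A *view* is a pair $(\mathcal S_1,\mathcal S_2)$ of sets of links. The input $X_i[t]$ is a function of the message $W_i$ and of the gains in $\mathcal S_i$ up to time $t-1$. The messages are uniform, have rates $R_1,R_2$, and are independent of each other and of the gains. The capacity region $\mathcal C$ is the closure of the set of rate pairs achievable with vanishing average error probability. Public randomness does not enlarge it, since a good realization can be fixed.

We keep the labels of [2]. View V.0 is no CSIT and V.8 is global delayed CSIT. Views V.2, V.5 and V.6 contain both outgoing links. The other four are as follows.

| View | V.1 | V.3 | V.4 | V.7 |
|---|---|---|---|---|
| Known to ${\sf Tx}_i$ | $G_{ii}$ | $G_{ii},G_{\bar i\bar i}$ | $G_{ii},G_{\bar ii}$ | $G_{ii},G_{\bar ii},G_{\bar i\bar i}$ |

Throughout the paper,
$$\Delta=R_1+R_2-(1-q^2),\qquad \omega=1-pq=q+p^2,\qquad \sigma=1+q+q^2,\qquad a=q^2/\sigma .$$
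All regions are subsets of $[0,p]^2$, and constraints indexed by $i$ apply for $i=1,2$.

## III. Statement of the Main Results

### A. Benchmarks

In our notation, the two extreme regions from [1] are
$$\mathcal C(\mathrm{V.0})=\{\Delta\le0\},\qquad \mathcal C(\mathrm{V.8})=\Big\{\Delta\le \frac{qR_i}{1+q}\Big\}.\tag{1}$$
Thus $\Delta$ measures the sum-rate gain over no CSIT.

### B. Main Results

Let $\mathcal A$ be the region defined by
$$p\Delta\le q(p-R_{\bar i})+paR_i,\quad\text{that is,}\quad R_{\bar i}+\frac{1-q^2}{1+q+q^2}R_i\le p(1+pq).\tag{2}$$

**Theorem 1.** *For every $p$, $\mathcal C(\mathrm{V.3})\subseteq\mathcal C(\mathrm{V.7})\subseteq\mathcal A$. For $p\le1/2$,*
$$\mathcal C(\mathrm{V.3})=\mathcal C(\mathrm{V.7})=\mathcal A.$$

Let $\mathcal B$ be the region defined by
$$p^2\Delta\le q(p-R_{\bar i}),\tag{3}$$
$$p^2(1+q^2)\Delta\le q^2(p-R_{\bar i})+p^3q\,\omega R_i,\tag{4}$$
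and let $\mathcal B'$ consist of the points of $\mathcal B$ that also satisfy
$$2\Delta\le pq,\qquad (1+q)\Delta\le pq^2+p^2qR_i,\qquad 2\Delta\le pq^2+p^2q(R_1+R_2).\tag{5}$$
Let $p_0=0.4815\ldots$ be the unique real root of $\psi(p)=1-3p+4p^2-7p^3+7p^4-3p^5$.

**Theorem 2.** *For every $p$, $\mathcal B'\subseteq\mathcal C(\mathrm{V.1})\subseteq\mathcal C(\mathrm{V.4})\subseteq\mathcal B$. Moreover:*

*(a) For $p\le p_0$, $\mathcal C(\mathrm{V.1})=\mathcal C(\mathrm{V.4})=\mathcal B$.*

*(b) For $p\ge2/3$, $\mathcal C(\mathrm{V.1})=\mathcal B'$, and both views have sum capacity $1-q^2+pq/2$.*

The next theorem answers the two questions posed in [2]: how much knowledge is needed for some gain, and how much for the full gain.

**Theorem 3.** *For every $p$ and each of the $256$ views:*

*(a) $\mathcal C=\mathcal C(\mathrm{V.0})$ if and only if some transmitter knows neither of its outgoing links.*

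*(b) If $q^2+q^3<1$, then $\mathcal C=\mathcal C(\mathrm{V.8})$ if and only if each transmitter knows its outgoing cross link.*

*(c) If $q^2+q^3\ge1$, that is, $p\le0.2451\ldots$, then $\mathcal C=\mathcal C(\mathrm{V.8})$ if and only if each transmitter knows its outgoing cross link or both direct links.*

**Theorem 4.** *(a) For every $p$, the pair $((R_1-0.01)^+,(R_2-0.01)^+)$ lies in $\mathcal C(\mathrm{V.3})$ whenever $(R_1,R_2)\in\mathcal A$, and in $\mathcal C(\mathrm{V.1})$ whenever $(R_1,R_2)\in\mathcal B$.*

*(b) For $p\ge2/3$, the largest $\Delta$ under V.3 or V.7 lies between $pq/2$ and $pq(1+q^2)/(2+q^2)$. In particular, $\mathcal C(\mathrm{V.7})\ne\mathcal A$ in this range.*

*Remark 1.* For $p=1/2$, the main example of [2], the values are as follows.

| View | Sum capacity | Largest $R_1$ with $R_2=1/2$ |
|---|---|---|
| V.0 | $3/4$ | $1/4$ |
| V.1, V.4 | between $13/15\approx0.8667$ and $46/53\approx0.8679$ | $1/4$ |
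| V.3, V.7 | $7/8$ | $7/24$ |
| V.2, V.5, V.6, V.8 | $9/10$ | $3/8$ |

## IV. Proof of the Outer-Bounds: Convexity in the Erasure Probabilities

### A. Key Lemmas

Fix a sequence of codes with vanishing error probability. We write $\lesssim$ for an inequality that holds up to $o(1)$ as $n\to\infty$. An expression such as $\{G_{11}=1\}$ denotes the set of slots in which the condition holds. Sets of slots may depend on $G^n$ and on auxiliary independent coins. All entropies are conditioned on $G^n$ and on these coins.

For a set of slots $E$, let $X_i[E]=(X_i[t])_{t\in E}$, and define
$$\Phi_i(E)=\tfrac1nH(W_i\mid X_i[E^c])=R_i-\tfrac1nH(X_i[E^c]).$$
Put $Z_i=\{G_{i\bar i}=0\}$ and $\gamma_i=\Phi_i(Z_i)$. Thus $\gamma_i$ is the rate of the part of $W_i$ that does not cross to the unintended receiver.

**Lemma 1.** *Divide the slots into classes according to the gains in $\mathcal S_i$. Suppose that, given these gains at all times, $E$ contains each slot of class $j$ independently with probability $x_j$. Then $\Phi_i(E)$ equals a polynomial $u(x_1,\dots,x_k)$ that does not otherwise depend on $E$. All first and second partial derivatives of $u$ are nonnegative on $[0,1]^k$.*

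*Proof.* Fix the gains in $\mathcal S_i$. Then $X_i^n$ is a fixed function of $W_i$, which is independent of $E$ and of the other gains. By submodularity of entropy, $F\mapsto H(W_i\mid X_i[F^c])$ is nondecreasing and supermodular. Its expectation under independent inclusions is multilinear in the inclusion probabilities. The first and mixed second derivatives are expected first and second differences, so they are nonnegative. Equating the variables within each class and averaging over the gains preserves these signs. ∎

**Lemma 2.** *Let $O,O'$ be defined by disjoint conditions on $G[t]$, with probabilities $\pi>0$ and $\pi'$. Then*
$$H(X_i[O']\mid X_i[O])\le\frac{\pi'}{\pi}H(X_i[O]).$$

*Proof.* Let $h_t=H(X_i[t]\mid X_i[O\cap\{1,\dots,t-1\}])$. The pair $(X_i^t,G^{t-1})$ is independent of $G[t],\dots,G[n]$. Hence the chain rule gives $H(X_i[O])=\pi\sum_th_t$. The chain rule with some conditioning dropped gives $H(X_i[O']\mid X_i[O])\le\pi'\sum_th_t$. ∎

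**Lemma 3.** *For every $E\subseteq\{G_{11}=1\}$,*
$$\Phi_1(\{G_{11}=0\})\lesssim0,\qquad \Delta\lesssim\gamma_1,\tag{6}$$
$$\Phi_1(E\cup\{G_{11}=0\})+\Phi_2(E\cup Z_2)-\gamma_2\lesssim\tfrac1n\mathbb E|E|,\tag{7}$$
$$\Phi_1(Z_1\cup\{G_{22}=1\})\lesssim\gamma_1+p-R_2.\tag{8}$$
*The same inequalities hold with the users interchanged.*

*Proof.* The output $Y_1^n$ is a function of $X_1[\{G_{11}=1\}]$ and of the independent message $W_2$. So Fano's inequality gives the first part of (6). The second part follows from
$$R_2\lesssim\tfrac1n\big(H(Y_2^n)-H(X_1[Z_1^c])\big)\le1-q^2-(R_1-\gamma_1).$$

For (7), put $U_1=X_1[\{G_{11}=1\}\setminus E]$, $U_2=X_2[Z_2^c\setminus E]$ and $V=X_2[Z_2^c]$. The pair $(U_1,U_2)$ determines $Y_1$ outside $E$, and $(W_1,Y_1^n)$ determines $V$. By independence of the messages and Fano's inequality,
$$H(W_1|U_1)+H(V|U_2)=H(W_1,V|U_1,U_2)\le H(Y_1[E])+o(n)\le\mathbb E|E|+o(n).$$
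This is (7). Interchanging the users and taking $E=\{G_{22}=1\}$ gives (8). ∎

### B. Proof for View V.7

Classify the slots by $G_{22}$, and let $u(x,y)$ be the polynomial of Lemma 1 for user 1, with $x$ for $G_{22}=0$ and $y$ for $G_{22}=1$. Since ${\sf Tx}_1$ does not know $G_{12}$, we have $u(q,q)=\gamma_1$. By (8), $u(q,1)\lesssim\gamma_1+p-R_2$.

Take $O=\{G_{12}=1\text{ or }G_{22}=1\}$ and $O'=\{G_{11}=1,\,G_{12}=G_{22}=0\}$. Their union contains $\{G_{11}=1\}$, so (6) and Lemma 2 give
$$u(q,0)=\Phi_1(O^c)\lesssim\frac{pq^2}{1-q^2}\big(R_1-u(q,0)\big).$$
Thus $u(q,0)\lesssim aR_1$. Convexity in $y$ now gives
$$\gamma_1\le p\,u(q,0)+q\,u(q,1)\lesssim paR_1+q(\gamma_1+p-R_2).$$
Together with $\Delta\lesssim\gamma_1$, this is (2) for $i=1$. The case $i=2$ is symmetric.

### C. Proof for View V.4

Now classify the slots of user $i$ by $G_{ii}$, and let $u_i(x,y)$ have $x$ for $G_{ii}=0$ and $y$ for $G_{ii}=1$. Since ${\sf Tx}_1$ knows neither $G_{12}$ nor $G_{22}$, Lemma 3 gives
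$$u_1(q,q)=\gamma_1,\qquad u_1(x,0)\lesssim0,\qquad u_1(\omega,\omega)\lesssim\gamma_1+p-R_2.$$
Lemma 2 with $O=\{G_{11}=0\}$ and $O'=O^c$ gives $u_1(0,1)\lesssim\frac pq(R_1-u_1(0,1))$. Hence $u_1(0,1)\lesssim pR_1$, and by convexity
$$u_1(0,y)\lesssim ypR_1.\tag{9}$$

Convexity in $y$ and monotonicity in $x$ give
$$\omega\gamma_1\lesssim q\,u_1(q,\omega)\le q\,u_1(\omega,\omega)\lesssim q(\gamma_1+p-R_2).$$
Using convexity in $x$ in place of monotonicity, we get
$$\omega^2\gamma_1\lesssim q^2u_1(\omega,\omega)+qp^2u_1(0,\omega)\lesssim q^2(\gamma_1+p-R_2)+p^3q\,\omega R_1.$$
Since $\omega-q=p^2$, $\omega^2-q^2=p^2(1+q^2)$ and $\Delta\lesssim\gamma_1$, these inequalities yield (3) and (4).

*Remark 2.* The proofs of (2)–(4) for $i=1$ make no assumption on $\mathcal S_2$.

### D. Proof for View V.1 with $p\ge2/3$

We prove (5). Its first inequality holds even under V.4, as shown in Appendix A. Its last inequality is equivalent to $\Delta\le pq(1-pq^2)/(2-p^2q)$, which follows from the first when $p\ge2q$.

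For the middle inequality, take $E=\{G_{11}=G_{21}=G_{22}=1\}$. Under V.1, (7) reads
$$u_1(1,p^2)+u_2(q,\omega)-u_2(q,q)\lesssim p^3.$$
We have $p^2\ge q$, and each $u_i(x,\cdot)$ is convex with $u_i(x,0)\lesssim0$. So the left side is at least $\frac{p^2}q\big(u_1(1,q)+\gamma_2\big)-o(1)$. Hence $u_1(1,q)\lesssim pq-\gamma_2$. By convexity in $x$ and (9),
$$\gamma_1\le q\,u_1(1,q)+p\,u_1(0,q)\lesssim q(pq-\gamma_2)+p^2qR_1.$$
The claim follows from $\Delta\lesssim\gamma_1$ and $\Delta\lesssim\gamma_2$.

## V. Proof of the Inner-Bounds: Splitting the Message After Transmission

### A. A General Coding Lemma

A *policy* operates on a frame of $m$ slots. In each slot, ${\sf Tx}_i$ sends one bit from a list of $m$ bits, or is silent. A bit may be sent several times. By the end of the frame, each bit that was sent is labeled *common* or *private*. These decisions depend only on the available delayed CSIT and on public randomness. We require:

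* **(P1)** The policy of ${\sf Tx}_i$ does not use $G_{\bar ii}$, and each private bit is sent in at most one slot with $G_{ii}=1$.
* **(P2)** No slot with $G_{ii}=G_{\bar ii}=1$ carries private bits of both transmitters.

A private bit of ${\sf Tx}_i$ is *delivered* if it is sent in a slot with $G_{ii}=1$. It is *exposed* in each slot with $G_{i\bar i}=1$ in which it is sent. Define the following expected counts, divided by $m$:

* $K_i$: common bits;
* $P_i$: delivered private bits;
* $Q_i$: private bits exposed at least once;
* $\ell_i$: private bits exposed at least once, but only in slots with $G_{\bar i\bar i}=1$.

Put $N_i=K_i+P_i$ and $g_i=P_i-Q_i$. We also allow limits of these parameters as $m\to\infty$.

**Lemma 4.** *Suppose that two policies satisfy (P1) and (P2), and that*
$$N_i\le R_i,\qquad\Delta\le g_i,\qquad R_{\bar i}+\ell_i\le p,\qquad R_{\bar i}-g_{\bar i}+pP_i\le p.\tag{10}$$
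*Then $(R_1,R_2)\in\mathcal C$.*

*Proof.* With $C_i=R_i-P_i$, conditions (10) become $C_i\ge K_i$ and
$$C_i+P_i+\ell_{\bar i}\le p,\quad C_{\bar i}+pP_i+Q_{\bar i}\le p,\quad C_1+C_2+P_i+Q_{\bar i}\le1-q^2.\tag{11}$$
Appending silent slots to the frame multiplies all parameters by a factor slightly below one. Scale the $C_i$ by the same factor and then increase them slightly. At an arbitrarily small cost in rate, we may therefore assume that $m$ is finite, that (11) is strict, and that $C_i>K_i+\eta$ for a small $\eta>0$.

*Encoding.* We use $B$ blocks of $n$ slots, each consisting of $n/m$ independent frames. All codebooks are independent and have i.i.d. uniform entries.

In block $b$, the lists of ${\sf Tx}_i$ together form a codeword carrying $n(N_i-\eta)^+$ message bits. The transmitter also forms an index $M_i(b)$ of $nC_i$ bits. Of these, $n(K_i+\eta)$ hold the common bits of block $b-1$, with padding, and the rest are new message bits. Overflow has vanishing probability. The channel input is the output of the policy, with silence read as zero, plus a length-$n$ codeword $c_i(M_i(b))$.

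After block $B$, the indices $M_i(B+1)$ are sent to both receivers by time sharing, in $O(n)$ slots.

*Decoding.* The receivers know all schedules and labels, and decode backwards. Suppose ${\sf Rx}_1$ knows both indices of block $b+1$. It subtracts the common bits from block $b$ and is left with
$$G_{11}c_1(M_1(b))\oplus G_{21}c_2(M_2(b))\oplus z.$$
Here $z$ lies in a known subspace $L$. The generators of $L$ correspond to the delivered private bits of user 1 and the exposed private bits of user 2. Each is the indicator of the slots in which its bit reaches ${\sf Rx}_1$. By (P2), they have disjoint supports.

The receiver looks for the unique index pair whose residual lies in $L$. A wrong pair changes the residual by a uniform vector on a set $D$. It passes the test with probability $2^{d-|D|}$, where $d$ is the number of generators supported in $D$. By (P1) and the law of large numbers, we have the following limits in probability.

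| Wrong indices | $D$ | $\lvert D\rvert/n$ | $d/n$ |
|---|---|---|---|
| $M_1$ only | $\{G_{11}=1\}$ | $p$ | $P_1+\ell_2$ |
| $M_2$ only | $\{G_{21}=1\}$ | $p$ | $pP_1+Q_2$ |
| both | the union | $1-q^2$ | $P_1+Q_2$ |

By (11) and the union bound, both indices are decoded with high probability. The receiver then reads its delivered private bits from $z$. It now knows $nN_1+o(n)$ positions of the list codeword. These positions are independent of the codebook, so that codeword is decoded as well. The same argument applies to ${\sf Rx}_2$.

Each block carries at least $n(C_i+P_i-2\eta)$ message bits of user $i$. Let $n\to\infty$, then $B\to\infty$, then $\eta\to0$. ∎

Some policies below use queues whose arrivals and service opportunities are i.i.d. across slots. We use two standard consequences of the maximal inequality for random walks. If the arrival rate is at most the service rate, the expected final backlog is $O(\sqrt m)$. If it is at least the service rate, the expected number of unused opportunities is $O(\sqrt m)$. Bits still waiting at the end of a frame are labeled common.

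### B. Transmission Strategy for View V.1

Points with $\Delta\le0$ need no CSIT, so let $\Delta>0$. Define
$$\tau=\frac{\Delta}{pq},\qquad x_i=\min\{R_i,\tau\},\qquad s_i=\frac{\tau-x_i}q.$$
Substitution shows that (3) and (4) together are equivalent to
$$R_{\bar i}+p^3\big(x_i+(1+q^2)s_i\big)\le p.\tag{12}$$
Here (3) is the stronger constraint when $\tau\le R_i$, and (4) is the stronger one otherwise. Since $x_i+s_i=\max\{\tau,(\tau-pR_i)/q\}$, (5) is equivalent to
$$x_1+s_1+x_2+s_2\le1.\tag{13}$$

Fix a point of $\mathcal B'$. We first show that
$$s_i\le qx_i.\tag{14}$$
Suppose $s_i>0$, so that $x_i=R_i<\tau$. Inequality (3) says $R_i\ge pq+(pq+p^3)\tau$, and hence $R_i>r:=p/(1+p^2)$. It suffices to show $\tau\le(1+q^2)r$. For $p\ge1/2$, we have $\tau\le1/2\le(1+q^2)r$. For $p\le1/2$, adding the two inequalities (3) gives
$$\tau\le\frac p{2p^2+q},\tag{15}$$
and $(1+q^2)(2p^2+q)-(1+p^2)=(q-p)q\omega\ge0$. This proves (14).

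**Policy.** Independently and publicly, each slot is made a *new* slot of user $i$ with probability $x_i$, a *repeat* slot of user $i$ with probability $s_i$, or is left unassigned. This is possible by (13). Only the owner of a slot sends a bit, so (P2) holds.

In a new slot, ${\sf Tx}_i$ sends a new bit. The bit becomes private if $G_{ii}=1$ and joins a queue otherwise. In a repeat slot, ${\sf Tx}_i$ removes a bit from the queue and sends it. That bit becomes private if $G_{ii}=1$ and common otherwise.

By (14), almost all repeat slots are used. Thus $N_i=x_i$, and private bits sent once and twice have rates $px_i$ and $ps_i$. A private bit sent $k$ times is never exposed with probability $q^k$. With probability $\omega^k$, it is never exposed in a slot with $G_{\bar i\bar i}=0$. Therefore
$$g_i=p(qx_i+q^2s_i)=\Delta,\quad g_i+\ell_i=p(\omega x_i+\omega^2s_i),\quad\ell_i=p^3\big(x_i+(1+q^2)s_i\big).$$
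With (12), this gives the first three conditions of (10).

The fourth follows from the third once $pP_i\le g_i+\ell_i$, that is, once $p(x_i+s_i)\le\omega x_i+\omega^2s_i$. This holds because $(\omega-p)x_i=q^2x_i\ge qs_i$ and $\omega^2\ge1-2pq\ge p-q$. Hence $\mathcal B'\subseteq\mathcal C(\mathrm{V.1})$.

**Completion of the proof of Theorem 2.** When $R_1\le R_2$, the constraints of $\mathcal B$ with $i=1$ imply those with $i=2$. So, up to reflection, the vertices of $\mathcal B$ are
$$(0,0),\quad(0,p),\quad(pq,p),\quad(r,\,p-p^3r),$$
and one further vertex on the diagonal. The first three have $\Delta\le0$. The fourth has $x_1=x_2=r\le1/2$ and $s_1=s_2=0$. These four are therefore achievable for every $p$.

Let $(R',R')$ be the diagonal point at which (13) is tight, and let $\Delta'$ be its gain.

For $p\ge2/3$, this point has $x_i=1/2$, $s_i=0$ and $\Delta'=pq/2$. Condition (12) reduces to (15), which holds since $2p^2+q\le2p$. So the point is achievable. With Section IV-D and Appendix A, this proves (b).

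For $p\le2/3$, the point has $x_i=R'=\frac12-s$ and $s_i=s$, where
$$s=\frac{q(2q-p)}{2(2-p^2q)},\qquad\Delta'=\frac{pq}2-p^2qs.\tag{16}$$
At this point the left side of (12) equals
$$p+\frac{pq\,\psi(p)}{2(2-p^2q)}.$$
The polynomial $\psi$ is strictly decreasing, because
$$\psi'(p)=-3+8p-p^2(21-28p+15p^2)\le-3+8p-7p^2<0.$$
If $p\le p_0$, the diagonal vertex of $\mathcal B$ therefore has rate at most $R'$. It satisfies (13) and is achievable, which proves (a). If $p\ge p_0$, the point $(R',R')$ itself is achievable. ∎

### C. Transmission Strategy for View V.3

From the viewpoint of ${\sf Tx}_i$, call $(G_{ii},G_{\bar i\bar i})$ the *state* of a slot.

**The basic policy.** In a fraction $N_i/(1-q^2)$ of the slots, ${\sf Tx}_i$ repeats each bit until the state differs from $00$. The bit is private if its final state is $10$, and common otherwise. Then
$$P_i=\frac{qN_i}{1+q},\qquad g_i=N_i\sum_{k\ge0}q^{2k}\cdot pq\cdot q^{k+1}=aN_i,\qquad\ell_i=0.\tag{17}$$
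Private bits occupy only slots with $G_{\bar i\bar i}=0$, so (P2) holds at ${\sf Rx}_{\bar i}$.

Suppose $q^2+q^3\ge1$, which is equivalent to $a\ge p$. Take $N_i=R_i=p$. Then $g_i\ge p^2=\Delta$ and $pP_i\le p^2$, so (10) holds. The whole square $[0,p]^2$ is achievable.

From now on let $q^2+q^3<1$. Up to reflection, the nontrivial vertices of $\mathcal A$ are the corner $(pq\sigma/(1+q),\,p)$ and the point $(R,R)$ with
$$R=\frac{p\sigma(1+pq)}{2+q}<p,\qquad\Delta=\frac{pq(1+q-2q^3)}{2+q}.\tag{18}$$

**The corner point, for every $p$.** Use the basic policies with $N_i=R_i$. Here $\Delta=aR_1\le g_i$, so only the fourth condition of (10) needs checking. For $i=2$ it reads $pq+pP_2\le p$, which holds since $P_2\le p$. For $i=1$ it reads $P_1\le a$. This is $(1-q^3)\sigma\le(1+q)^2$, which also holds.

**The symmetric point, for $p\le1/2$.** Independently and publicly, each slot is given a *host* and a type. For each choice of host, types I, II and III have probabilities $p/2$, $R-p/2$ and $1/2-R$. These are nonnegative because $(1-q^2)/2\le R<p\le1/2$.

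Each transmitter keeps a host queue and a guest queue. The host sends a new bit in types I and II, and the head of its host queue in type III. The other transmitter, the *guest*, is silent in type I and sends the head of its guest queue in types II and III. The status of a bit then changes according to the sender's state.

| Sender | $10$ | $11$ | $01$ | $00$ |
|---|---|---|---|---|
| host, type I | private | private | to guest queue | to a queue |
| host, type II | private | private | common | to a queue |
| host, type III | private | private | common | stays |
| guest | private | common | common | stays |

Bits go "to a queue" at rate $q^2R$. They are split at random, with rate $h=(1/2-R)(1-q^2)$ going to the host queue and rate $q^2R-h=\Delta/2$ to the guest queue.

The host queue has service rate $h$. The guest queue has arrival rate $(\Delta+p^2q)/2$ and service rate $q(1-q^2)/2$. The former is at most the latter because $\Delta\le p^2$ and $p\le q$. Both backlogs are thus negligible, and $N_i=R$.

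To check (P2), consider a slot in which both transmitters send. If the host's direct link is on, the guest's bit becomes common. If only the guest's direct link is on, the host's bit becomes common. So (P2) holds at both receivers.

A private bit of ${\sf Tx}_i$ is sent in at most one slot with $G_{\bar i\bar i}=1$. Call it *marked* if there is such a slot. Unmarked private bits have state history $00,\dots,00,10$. As in (17), they contribute $aR$ to $g_i$ and nothing to $\ell_i$.

Let $\kappa$ be the rate of marked private bits that are never exposed in a slot with $G_{\bar i\bar i}=0$. Each is exposed in its remaining slot with probability $p$, so
$$g_i=aR+q\kappa,\qquad\ell_i=p\kappa.$$
A marked bit is a new bit that met state $11$, a host-queue bit that ended in $11$, or a type-I bit that met $01$ and later ended in $10$. Adding these three contributions and using (18),
$$\kappa=p^2R+\frac{hqp^2}{1-q^3}+\frac p2\,pq\,a=\frac{p^2}2\Big(1+\frac{\Delta-pq^2}\sigma\Big)=\frac{p^2}2\Big(1-p\,\frac{q(2q-1)}{2+q}\Big).$$
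The value we need is
$$\kappa^*=1-\frac Rp=\frac{p^2}2\Big(1-\frac{1+q}p\cdot\frac{q(2q-1)}{2+q}\Big).$$
Since $q\ge1/2$, we have $0<\kappa^*\le\kappa\le p^2/2$.

Relabel each marked private bit as common with probability $1-\kappa^*/\kappa$. Then $R+\ell_i=p$, and $g_i=aR+q\kappa^*=\Delta$ because (2) is tight. A private bit is delivered either in state $10$, or in state $11$ while its sender is the host. Hence
$$pP_i\le p\big(pq+p^2/2\big)\le p(p-\kappa^*)=R-pq=g_i+\ell_i.$$
All conditions of (10) hold. Time sharing completes the proof of Theorem 1. ∎

## VI. Proof of Theorem 3: Classifying the Views

We need one more policy, the *cross policy*. In a fraction $T$ of the slots, ${\sf Tx}_i$ sends a new bit, which is common if $G_{i\bar i}=1$ and private otherwise. Then
$$N_i=(1-q^2)T,\qquad g_i=P_i=pqT=\frac{qN_i}{1+q},\qquad\ell_i=0.$$
Private bits are never exposed, so (P2) holds at ${\sf Rx}_{\bar i}$.

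**Part (a).** Suppose ${\sf Tx}_1$ knows neither $G_{11}$ nor $G_{12}$. Lemma 1 gives $\gamma_1=\Phi_1(\{G_{11}=0\})$, so $\Delta\le0$ by (6).

Conversely, suppose each transmitter knows an outgoing link. Give the transmitters disjoint fractions $T$ of the slots. Each uses the cross policy, or the policy of Section V-B with $x_i=T$ and $s_i=0$. In both cases $g_i=pqT$. Since $(1-q^2)/2<p$, the rates $R_1=R_2=(1-q^2+pqT)/2$ satisfy (10) for small $T>0$.

**Sufficiency in (b) and (c).** Suppose both transmitters know their outgoing cross links. For a point of $\mathcal C(\mathrm{V.8})$, use cross policies with $N_i=R_i$. The condition $\Delta\le g_i$ is exactly (1). The fourth condition of (10) is $(R_{\bar i}+pqR_i)/(1+q)\le p$, which holds on $[0,p]^2$.

Now suppose $q^2+q^3\ge1$ and each transmitter can use the cross policy or the basic policy. With $N_i=p$, either policy has $g_i\ge p^2\ge pP_i$ and $\ell_i=0$. So $(p,p)$ is achievable.

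**Necessity in (b) and (c).** By (1), $\mathcal C(\mathrm{V.8})$ contains $(\min\{p,pq(1+q)\},\,p)$. Suppose ${\sf Tx}_1$ does not know $G_{12}$, and let $R_2=p$. Recall Remark 2.

If ${\sf Tx}_1$ also lacks $G_{11}$ or $G_{22}$, then part (a) or (3), respectively, gives $R_1\le pq$. This excludes the point above for every $p$.

Otherwise, (2) gives $R_1\le pq\sigma/(1+q)$. This is always less than $pq(1+q)$, and it is less than $p$ when $q^2+q^3<1$. ∎

## VII. Discussion

The proof of Theorem 1 in [2] passes to a channel with $G_{ii}[t]=G_{i\bar i}[t]$. This preserves the law of the two gains entering each receiver, which is enough when there is no CSIT. Under V.1, however, $X_2$ depends on past values of $G_{22}$. The error probability at ${\sf Rx}_1$ then depends on the joint law of $G_{21}$ and $G_{22}$, and the substitution changes that law. In our strategy, a private bit sent once misses the unintended receiver with probability $q$. In the modified channel it never does.

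For a short counterexample, take $p=1/2$ and the policy of Section V-B with $x_i=3/7$ and $s_i=0$. Then $N_i=3/7$, $P_i=3/14$, $g_i=3/28$ and $\ell_i=3/56$. The pair $(3/7,3/7)$ satisfies (10), and its sum $6/7$ exceeds the claimed sum capacity $3/4$.

Theorem 2 of [2] is unaffected. Theorem 3 above strengthens it, since the outgoing cross link alone suffices.

## VIII. Conclusion and Future Directions

Delayed knowledge of one outgoing link per transmitter always enlarges the capacity region. Knowledge of the two direct links gives the full gain exactly when $q^2+q^3\ge1$.

We have not found the exact regions for V.3 and V.7 when $p>1/2$, for V.1 when $p_0<p<2/3$, or for V.4 when $p>p_0$. Theorem 4 determines them to within $0.01$ bit per user, and shows that the formula of Theorem 1 cannot extend to all $p$. Our strategies use global channel knowledge at the receivers, as in [2], and we make no claim for receivers with only local knowledge.

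## Appendix A: Sum-Rate Bounds for $p\ge2/3$

We prove that $\Delta\le pq/2$ under V.4 and $\Delta\le pq(1+q^2)/(2+q^2)$ under V.7.

Under V.4, put $\theta=p$ and $J_i=\{G_{ii}=1\}$. Under V.7, put $\theta=1$ and $J_i=\{G_{11}=G_{22}=1\}$. Let $w_i(x,y,z)$ be the polynomial of Lemma 1 with inclusion probabilities $x,y,z,q$ on the respective classes
$$J_i\cap\{G_{\bar ii}=0\},\qquad J_i\cap\{G_{\bar ii}=1\},\qquad\{G_{ii}=1\}\setminus J_i,\qquad\{G_{ii}=0\}.$$
By (6), $w_i(0,0,0)\lesssim0$. Write $\gamma_i=\alpha_i+\rho_i+\beta_i$, where
$$\alpha_i=w_i(q,q,q)-w_i(0,q,q),\quad\rho_i=w_i(0,q,q)-w_i(0,q,0),\quad\beta_i=w_i(0,q,0).$$

Form $E$ from $\{G_{11}=G_{21}=G_{22}=1\}$ as follows. Keep every slot with $G_{12}=0$, and keep each other slot independently with probability $\mu=(p-q)/(2p)$. Since $q+p\mu=1/2$, we have $\mathbb E|E|=np^3/2$.

Because $\theta/2\ge q$, Lemma 1 gives
$$\Phi_1(E\cup\{G_{11}=0\})\ge w_1(0,\theta/2,0)\gtrsim\frac\theta{2q}\beta_1.$$
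Next, $\Phi_2(E\cup Z_2)=w_2(q+\theta p,\,q+\theta p\mu,\,q)$. Using first the nonnegative mixed derivatives and then convexity,
$$\begin{aligned}\Phi_2(E\cup Z_2)-\gamma_2&\ge\big[w_2(q+\theta p,q,q)-w_2(q,q,q)\big]+\big[w_2(0,q+\theta p\mu,0)-w_2(0,q,0)\big]\\&\gtrsim\frac{\theta p}q(\alpha_2+\mu\beta_2).\end{aligned}$$
Insert both estimates in (7) and add the inequality with the users interchanged. Since $1/2+p\mu=p$, we obtain
$$\alpha_1+\beta_1+\alpha_2+\beta_2\lesssim p^2q/\theta.$$

Under V.4 the third class is empty, so $\rho_i=0$ and $2\Delta\le pq$.

Under V.7, let $O'=\{G_{ii}=1,\,G_{\bar i\bar i}=G_{i\bar i}=0\}$. Dropping conditioning and applying Lemma 2,
$$\rho_i\le\tfrac1nH(X_i[O']\mid X_i[Z_i^c])\le q^2(R_i-\gamma_i).$$
Hence $(1+q^2)(\gamma_1+\gamma_2)\lesssim p^2q+q^2(R_1+R_2)$. With $\Delta\lesssim\gamma_i$ and $R_1+R_2=1-q^2+\Delta$, this gives $(2+q^2)\Delta\le pq(1+q^2)$. ∎

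## Appendix B: Proof of Theorem 4

**Part (a).** Section V achieves the off-diagonal vertices of $\mathcal A$ and $\mathcal B$ for every $p$. By time sharing, it suffices to approximate the diagonal vertex of $\mathcal A$ for $p>1/2$ and that of $\mathcal B$ for $p>p_0$.

In both cases $(R',R')$ is achievable under V.1. Its gain is $pq/2$ for $p\ge2/3$, and otherwise (16) gives
$$\frac{pq}2-\Delta'=\frac{p^2q^2(2-3p)}{2(2-p^2q)}\le\frac{0.56}{16\cdot3.7}<0.0095.$$
By (18) and (15), the gains of the two diagonal vertices exceed $pq/2$ by at most
$$\frac{p(1+2q)}{2+q}\cdot\frac{q^2(1-2q)}2\qquad\text{and}\qquad\frac p{2p^2+q}\cdot\frac{q^2(1-2q)}2,$$
respectively. Each first factor is below $0.55$, since clearing denominators leaves a quadratic with negative discriminant. Also $q^2(1-2q)\le1/27$. Both expressions are therefore below $0.0102$. The total gap in sum rate is below $0.02$, which is $0.01$ per user.

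**Part (b).** The lower bound follows from Theorem 2(b), and the upper bound from Appendix A. The gain (18) exceeds this upper bound by
$$\frac{pq^2(1-q-4q^2-2q^4)}{(2+q)(2+q^2)},$$
which is positive for $q\le1/3$. ∎
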